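\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\title[The capacity of continuous quantum error correction]
{How much watching does a memory need?\\ The capacity of continuous quantum error correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dec}{dec}
\DeclareMathOperator{\score}{sc}
\renewcommand{\Re}{\operatorname{Re}}
\def\half{\frac12}
\def\P{{\mathbb P}}\def\Q{{\mathbb Q}}\def\E{{\mathbb E}}
\def\R{{\mathbb R}}\def\F{{\mathbb F}}\def\Z{{\mathbb Z}}
\def\Ac{{\mathcal A}}\def\Bc{{\mathcal B}}\def\Dc{{\mathcal D}}
\def\Ec{{\mathcal E}}\def\Gc{{\mathcal G}}\def\Kc{{\mathcal K}}
\def\Nc{{\mathcal N}}\def\Rc{{\mathcal R}}\def\Sc{{\mathcal S}}
\def\Vc{{\mathcal V}}
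\def\xb{{\mathbf x}}\def\yb{{\mathbf y}}\def\zb{{\mathbf z}}
\def\eps{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
A memory of $n$ noisy qubits is watched by detectors whose outputs are buried in white noise. How many logical qubits can it keep alive? For bit-flip or dephasing noise of rate $\lambda$, and a measurement strength $\Gamma$ per qubit, we prove that the optimal rate is $1-h_2(p)$, where $h_2$ is the binary entropy and $2\lambda(1-2p)\log\frac{1-p}{p}=\Gamma$. Below this capacity, a Wonham filter preserves the data for a time exponential in $n$. Above it, the data are lost in a time bounded uniformly in $n$, whatever the code, the observables and the feedback.

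For general Pauli noise and detectors of large strength $\gamma$, we prove a sharp transition at $2\lambda\log\gamma/\gamma$ checks per qubit. It is attained by fixed low-density parity checks, without feedback. Near this optimum the filter of a typical check cannot collapse: it is undecided most of the time.
\end{abstract}

\maketitle
\hrule
\tableofcontents
\hrule

\section{Introduction}

Let $\xb=(\xb_t\,;\,t\ge0)$ be a finite Markov chain, known only through the signal
\begin{equation}\label{eq:intro}
d\yb_t=G(\xb_t)\,dt+\frac1{\sqrt\gamma}\,dB_t\ ,
\end{equation}
where $B$ is a Brownian motion. The conditional law of $\xb_t$ is computed by the Wonham filter \cite{Won64}. For a two-state chain and large $\gamma$, the filter stays close to the true state except during brief false alarms, called spikes, which persist in the limit $\gamma\to\infty$. Bernardin, Chhaibi, Najnudel and Pellegrini \cite{BCNP22} showed that a delay of order $\log\gamma/\gamma$ is necessary and sufficient to smooth them out. Their motivation was one bit of an error-correcting memory, monitored by a sensor. The present paper is about the whole memory.

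\medskip

{\bf A motivating example.} Encode $k$ logical qubits into $n$ physical qubits, each of which suffers errors at rate $\lambda$. The data cannot be read and copied to a safer place, since reading destroys them. One can only monitor $m$ parity checks of the code. Each check produces a signal of the form \eqref{eq:intro}, where $\xb_t$ is the accumulated error and $G=\pm1$. The data survive as long as the filter keeps track of $\xb$.

This is continuous quantum error correction, introduced in this form by Ahn, Doherty and Landahl \cite{ADL02}. Van Handel and Mabuchi \cite{vHM05} recognised that its optimal decoder is a Wonham filter, and it is in this context that they spoke of the ``whims of the filter''. Their stated aim was to find the limits that a finite measurement speed places on error correction, and to move towards ``a general theory of optimal decoherence suppression with resource constraints on measurement and control''. We determine these limits for large memories.

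\subsection{Informal statement of the result}
Let $\Gamma=m\gamma/n$ be the measurement strength per qubit. For $0<p\le\half$ put
$$h(p)=-p\log p-(1-p)\log(1-p)\ ,\qquad J(p)=(1-2p)\log\frac{1-p}p\ .$$
The function $J$ decreases from $\infty$ to $0$, so we may define
\begin{equation}\label{eq:capacity}
Q(\Gamma):=1-\frac{h(p)}{\log2}\ ,\qquad\text{where}\quad 2\lambda J(p)=\Gamma\ .
\end{equation}
Then $Q(\Gamma)$ is the capacity of the memory under bit-flip noise:
\begin{itemize}
\item If $k/n$ stays above $Q(\Gamma)$, the data are lost in a time that does not grow with $n$. This holds for every code, every adaptive choice of observables and every feedback Hamiltonian, and also for every other Pauli noise of the same rate.
\item If $k/n$ stays below $Q(\Gamma)$, the data can be kept for a time $e^{cn}$. No feedback Hamiltonian is needed.
\end{itemize}

The observables in the second statement are chosen adaptively. Our second result says that for strong detectors the plain scheme of the motivating example is already optimal to leading order, for all Pauli noises. A fixed low-density parity-check (LDPC) code with $C\lambda\frac{\log\gamma}\gamma$ checks per qubit can have lifetime $e^{c\sqrt n}$ if $C>2$. If $C<2$, every scheme with that many detectors and that little redundancy has a bounded lifetime.

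\medskip

Formula \eqref{eq:capacity} is an entropy budget. A code of rate $1-h(p)/\log2$ can tolerate an unknown error on a fraction $p$ of the qubits. When the uncertainty is held at this level, the noise creates entropy at rate $\lambda J(p)$ per qubit, while the detectors remove at most $\Gamma/2$. We have to show that no quantum strategy evades this count, and that detectors restricted to the syndrome of a code can meet it.

\begin{rmk}[To spike or not to spike]
Let $\pi$ be the conditional probability that a given check equals $-1$. Its detector removes entropy at rate at most $2\gamma\pi(1-\pi)$. In the regime of \cite{BCNP22}, $\pi$ is almost always near $0$ or $1$, so the detector is almost always idle. In an optimal memory, $\pi$ must be near $\half$ most of the time (Corollary~\ref{cor:spike}).
\end{rmk}

\subsection{Literature review}
The error of the Wonham filter at large $\gamma$ is studied in \cite{KZ96,Gol00}. Spikes were described in \cite{TBB15} and established rigorously in \cite{BCC23}; the limiting quantum jumps in finite dimension are derived in \cite{BBC21}. In these works the system is fixed and $\gamma\to\infty$. Here $\gamma$ is fixed first and the system grows.

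Continuous error correction goes back to \cite{PZ98,ADL02}; see the survey \cite{Ore13}. Filters and logical error rates have been analysed for codes of three, five and nine qubits \cite{vHM05,Mab09,MYS20,AKW20}. Bounds on logical error rates under engineered dissipation are given in \cite{SLL23}. In discrete time, LDPC codes have a threshold with noisy syndromes \cite{DKLP02,KP13,Got14}. Since a continuous signal can be cut into time bins, the existence of some threshold is expected here too, but these bounds do not identify the cost in measurement.

Entropy arguments limit quantum storage when no entropy is removed \cite{ABIN96,BGH13}, and capacities for continuous-time quantum coding were defined in \cite{MRW15}. Closest in spirit is recent work of Tanabe \cite{Tan26}, which uses an entropy balance to find a capacity of binary symmetric channel type for classical bits repaired by a jump dynamics. We know of no earlier determination of the capacity of a quantum memory at finite measurement strength, nor of the optimal number of continuously monitored checks. The tools that we borrow are credited where they are used.

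\section{Statement of the problem and Main Theorem}

\subsection{Monitored memories}

\subsubsection{General setup}
The memory consists of $n$ qubits, subject to the Pauli noise
$$\Nc(\sigma)=\sum_{i=1}^n\ \sum_{P\in\{X,Y,Z\}}\lambda_P\,(P_i\sigma P_i-\sigma)\ ,\qquad\lambda:=\lambda_X+\lambda_Y+\lambda_Z>0\ .$$
Here $\lambda_P\ge0$, and $P_i$ is the Pauli matrix $P$ acting on qubit $i$. \emph{Bit-flip noise} is the case $\lambda_X=\lambda$. Dephasing is the same noise in another basis. A reference system of $k\le n$ qubits is kept aside. All states below are states of the pair (reference, memory), and all operations act on the memory alone.

Let $\yb=(\yb^1,\dots,\yb^m)$ be the canonical continuous process, and let $\Q$ be the law under which $\sqrt\gamma\,\yb$ is a standard Brownian motion. A \emph{protocol with $m$ detectors} is a family $H_t,A_{1,t},\dots,A_{m,t}$ of operators on the memory. They are progressively measurable functionals of $\yb$, bounded on bounded time intervals, and satisfy
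\begin{equation}\label{eq:constraint}
H_t=H_t^*\ ,\qquad\|\Re A_{j,t}\|\le1\ ,\qquad\text{where }\Re A:=\tfrac12(A+A^*)\ .
\end{equation}
With $\Dc[A]\sigma=A\sigma A^*-\half(A^*A\sigma+\sigma A^*A)$, the linear filtering equation reads
\begin{equation}\label{eq:zakai}
d\sigma_t=\Big(\Nc(\sigma_t)-i[H_t,\sigma_t]+\frac\gamma4\sum_j\Dc[A_{j,t}]\sigma_t\Big)dt+\frac\gamma2\sum_j\big(A_{j,t}\sigma_t+\sigma_tA_{j,t}^*\big)\,d\yb^j_t\ .
\end{equation}
Its flow is completely positive and preserves invertibility (Appendix~\ref{app:flow}). As usual \cite{BG09}, the physical law $\P$ has the $\Q$-martingale $\tr\sigma_t$ as its density, and the conditional state is $\rho_t=\sigma_t/\tr\sigma_t$. Under $\P$,
$$d\yb^j_t=\tr(\rho_t\Re A_{j,t})\,dt+\gamma^{-1/2}\,dW^j_t$$
for a standard Brownian motion $W$, and
\begin{equation}\label{eq:belavkin}
d\rho_t=\Big(\Nc(\rho_t)-i[H_t,\rho_t]+\frac\gamma4\sum_j\Dc[A_{j,t}]\rho_t\Big)dt+\sum_j\big(L_{j,t}\rho_t+\rho_tL_{j,t}^*\big)\,dW^j_t\ ,
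\end{equation}
where $L_{j,t}=\frac{\sqrt\gamma}2\big(A_{j,t}-\tr(\rho_t\Re A_{j,t})\big)$. We write $\Var_{j,t}\in[0,1]$ for the variance of $\Re A_{j,t}$ in the state $\rho_t$.

Let $\Phi$ be the maximally entangled state of the reference and $k$ data qubits. An \emph{$(n,k,m)$ scheme} consists of a protocol with $m$ detectors, an encoder and decoders. The encoder is a quantum channel from the data to the memory, and it turns $\Phi$ into $\sigma_0$. The decoder $\Rc_t$ is a channel from the memory to the data, depending measurably on $(\yb_s)_{s\le t}$. The \emph{fidelity} of a read-out at time $t$ is
$$F(t):=\E\,\tr\big(\Phi\,\Rc_t(\rho_t)\big)=\E_\Q\tr\big(\Phi\,\Rc_t(\sigma_t)\big)\ .$$

\subsubsection{Stabilizer codes and the Wonham filter}\label{sec:wonham}
We use the stabilizer formalism \cite{Got97}. The Pauli operators on $n$ qubits, modulo phases, form the vector space $V_n=\F_2^{2n}$. The weight $|e|$ is the number of qubits on which $e$ acts nontrivially. Put $\langle a,e\rangle=0$ if $a$ and $e$ commute, $\langle a,e\rangle=1$ otherwise, and $\chi_a(e)=(-1)^{\langle a,e\rangle}$. A stabilizer code is a subspace $\Sc\subset V_n$ with $\Sc\subset\Sc^\perp$. It encodes $k=n-\dim\Sc$ qubits. The \emph{syndrome} of $e$ is its class modulo $\Sc^\perp$. Errors with distinct syndromes send the code space to orthogonal subspaces, and errors in $\Sc$ have no effect.

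Call a scheme \emph{passive} if it encodes into such a code, if $H=0$, and if each $A_{j,t}$ acts on the subspace with the syndrome of $e$ as a scalar $G_{j,t}(e)\in[-1,1]$. Then \eqref{eq:zakai} is solved by $\sigma_t=\sum_e\omega_t(e)\,e\sigma_0e^*$, where $\omega_0=\mathbf 1_{\{0\}}$ and
$$d\omega_t(e)=\sum_{i,P}\lambda_P\big(\omega_t(e+P_i)-\omega_t(e)\big)dt+\gamma\sum_jG_{j,t}(e)\,\omega_t(e)\,d\yb^j_t\ .$$
As observed in \cite{vHM05}, this is an unnormalised Wonham filter. The hidden chain $\xb$ starts at $0\in V_n$ and \emph{flips} from $e$ to $e+P_i$ at rate $\lambda_P$. Under $\P$, the signal has the law of
\begin{equation}\label{eq:obs}
d\yb^j_t=G_{j,t}(\xb_t)\,dt+\gamma^{-1/2}\,dB^j_t\ ,
\end{equation}
with $B$ independent of $\xb$. At read-out we measure the syndrome, use the filter to select the most likely class of $\xb_t$ modulo $\Sc$ with that syndrome, and undo it. Thus $F(t)$ is the largest probability of guessing $\xb_t+\Sc$ from $(\yb_s)_{s\le t}$ and $\xb_t+\Sc^\perp$.

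A passive scheme is \emph{static} if $G_{j,t}=\chi_{a_j}$ for fixed \emph{checks} $a_1,\dots,a_m$ that span $\Sc$. In that case $k\ge n-m$. A family of static schemes is LDPC if the weights of the checks, and the numbers of checks acting on a given qubit, are bounded independently of $n$.

\begin{question}
Given $\alpha n$ detectors of strength $\gamma$, for which rates $k/n$ can the fidelity remain close to $1$ during a time that diverges with $n$? How close to the optimum do static schemes come?
\end{question}

\subsection{Main Theorem}

\begin{thm}[Main theorem]\label{thm:main}
Let $\alpha,\gamma>0$, $\Gamma=\alpha\gamma$ and $R\in(0,1)$, and let $Q(\Gamma)$ be given by \eqref{eq:capacity}. There are constants $K,c>0$, depending on $\alpha,\gamma,\lambda,R$, such that the following holds.
\begin{itemize}
\item (Above capacity) If $R>Q(\Gamma)$, then under any Pauli noise of rate $\lambda$, every $(n,k,m)$ scheme with $k\ge Rn$ and $m\le\alpha n$ satisfies
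\begin{equation}\label{eq:loss}
F(t)\le K\big(e^{-ct}+e^{-cn}\big)\qquad\text{for all }t\ge0\ .
\end{equation}
\item (Below capacity) If $R<Q(\Gamma)$, then under bit-flip noise, for all large $n$, there is a passive scheme with $k\ge Rn$ and $m\le\alpha n$ such that
$$F(t)\ge1-e^{-cn}\qquad\text{for all }t\le e^{cn}\ .$$
\end{itemize}
\end{thm}

\begin{thm}[Static codes]\label{thm:static}
Fix any Pauli noise and $C>0$, and write
$$\alpha_\gamma=C\lambda\,\frac{\log\gamma}\gamma\ .$$
For each sufficiently large $\gamma$ there are $K,c>0$ such that the following holds.
\begin{itemize}
\item (Too few checks) If $C<2$, every scheme with $m\le\alpha_\gamma n$ and $k\ge(1-\alpha_\gamma)n$ satisfies \eqref{eq:loss}. This includes every static scheme with $m\le\alpha_\gamma n$.
\item (Enough checks) If $C>2$, there is an LDPC family of static schemes, with $n\to\infty$ and $m\le\alpha_\gamma n$, such that
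$$F(t)\ge1-(1+\lambda t)\,e^{-c\sqrt n}\qquad\text{for all }t\ge0\ .$$
\end{itemize}
\end{thm}

\begin{corollary}[The filter cannot collapse]\label{cor:spike}
Fix $\alpha,\gamma>0$, $R\in(0,1)$ and a Pauli noise. Consider schemes with $n\to\infty$, $k\ge Rn$ and $1\le m\le\alpha n$, such that $F(t_n)\to1$ for some $t_n\to\infty$. Then
$$\liminf_{n\to\infty}\ \frac1{m\,t_n}\sum_{j=1}^m\int_0^{t_n}\E\Var_{j,s}\,ds\ \ge\ \frac{Q^{-1}(R)}{\alpha\gamma}\ .$$
\end{corollary}

For a static scheme, $\Var_{j,s}=4\pi^j_s(1-\pi^j_s)$, where $\pi^j_s$ is the conditional probability that the $j$-th check equals $-1$. For the codes of Theorem~\ref{thm:static} the right-hand side tends to $2/C$ as $\gamma\to\infty$. So for $C$ near $2$, most of the $\pi^j_s$ are near $\half$.

\begin{proof}[Sketch of proof]
Section~\ref{sec:entropy} establishes the entropy budget and derives from it \eqref{eq:loss} and Corollary~\ref{cor:spike}. Section~\ref{sec:adaptive} proves the second item of Theorem~\ref{thm:main}: the detectors transmit a compressed description of the current error.

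The first item of Theorem~\ref{thm:static} follows from Theorem~\ref{thm:main}. Indeed, $\Gamma=C\lambda\log\gamma$ gives $p=\gamma^{-C/2+o(1)}$ in \eqref{eq:capacity}, so that $1-Q(\Gamma)=\gamma^{-C/2+o(1)}>\alpha_\gamma$ when $C<2$. The second item is proved in Section~\ref{sec:static}, by showing that a sample from the posterior cannot drift away from the true error.
\end{proof}

\subsection{Further remarks}
\

{\bf On the class of protocols:} The $A_{j,t}$ need not be local, Hermitian or mutually commuting, and our bounds do not depend on the sizes of $H_t$ and $A_{j,t}-A_{j,t}^*$. Hence \eqref{eq:loss} applies to the feedback schemes of \cite{ADL02}. It applies to direct feedback of the current, which adds an anti-Hermitian part to $A_j$. By ignoring $\yb$, it also applies to engineered dissipation with $m$ jump operators of norm at most $\sqrt\gamma/2$.

\medskip

{\bf On the constant $2$:} Our signals take the values $\pm1$, and those of \cite{BCNP22} the values $0$ and $1$. The critical lag conjectured there is a different quantity from the one in Theorem~\ref{thm:static}, and we make no claim about it.

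\medskip

{\bf On what is not proved:} For Pauli noise with several axes we do not determine the capacity at every $\Gamma$. The codes of Theorem~\ref{thm:static} are not geometrically local, and our proof needs a very large $\gamma$. The initial encoding, the single final read-out and the classical processing of $\yb$ are taken to be ideal, and we do not discuss their complexity.

\medskip

{\bf Notations:} Logarithms are natural. We write $S(\rho)=-\tr\rho\log\rho$ and $D(\rho\|\tau)=\tr\rho(\log\rho-\log\tau)$, and $M_+$ for the positive part of a Hermitian matrix $M$. The letter $c$ denotes positive constants that may change from line to line.

\section{Entropy balance: above capacity}\label{sec:entropy}

A state is \emph{separable} if it is a mixture of product states of the reference and the memory. We measure what is left of the data by the relative entropy of entanglement \cite{VPRK97},
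$$\Ec(\rho):=\min\{D(\rho\|\tau)\ ;\ \tau\text{ separable}\}\ .$$
We shall use Frenkel's formula \cite[Theorem 6]{Fre23} twice, in the form given in \cite{HT24}: for any two states,
\begin{equation}\label{eq:frenkel}
D(\rho\|\tau)=\int_1^\infty\Big(\frac{\tr(\rho-s\tau)_+}s+\frac{\tr(\tau-s\rho)_+}{s^2}\Big)ds\ .
\end{equation}
The same identity holds for probability densities, with integrals in place of traces, by Fubini's theorem.

\subsection{What the noise injects}
For $x\in[-1,1]$ let $g(x)=\log2-h(\frac{1-|x|}2)$. Define $\phi:[0,\log2]\to[0,\infty]$ by
$$\phi(g(x))=x\log\frac{1+x}{1-x}\ ,\qquad\text{that is,}\qquad\phi(\log2-h(p))=J(p)\ .$$
With $x=\tanh y$, $y>0$, one finds $\phi'(g(x))=2+\sinh(2y)/y$. So $\phi$ is increasing and convex. Definition \eqref{eq:capacity} says that $\lambda\phi(Q(\Gamma)\log2)=\Gamma/2$.

For classical bits, the next lemma is the infinitesimal form of Mrs.~Gerber's lemma \cite{WZ73,PS19}. Closely related quantum inequalities appear in \cite[Appendix E]{Wil26} and \cite{BM26}. We prove the version we need.

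\begin{lemma}\label{lem:noise}
For every invertible state $\rho$,
$$-\tr\big(\Nc(\rho)\log\rho\big)\ \ge\ n\lambda\,\phi\big(\Ec(\rho)/n\big)\ .$$
\end{lemma}

\begin{proof}
The left-hand side equals $\sum_{P}\lambda_P\sum_iD(P_i\rho P_i\|\rho)$. Fix $P$. It suffices to bound the inner sum from below by $n\phi(\Ec(\rho)/n)$.

\medskip\noindent
{\bf Step 1: One qubit.} Write $\rho^+=\rho$, $\rho^-=P_i\rho P_i$ and $\rho^\pm=\bar\rho\pm\Delta$. Since $-\bar\rho\le\Delta\le\bar\rho$, the convex function $u\mapsto\tr(\Delta-u\bar\rho)_+$ equals $-u$ for $u\le-1$ and $0$ for $u\ge1$. It is therefore of the form $\int(x-u)_+\,\nu(dx)$, for a centred probability measure $\nu$ on $[-1,1]$. By homogeneity and the identity $\tr M_+=\tr M+\tr(-M)_+$,
$$\tr(a\bar\rho+b\Delta)_+=\int(a+bx)_+\,\nu(dx)\qquad\text{for all }a,b\in\R\ .$$
By \eqref{eq:frenkel}, the relative entropies between the states $\rho^+,\rho^-,\bar\rho$ are thus equal to those between the measures $(1+x)\nu$, $(1-x)\nu$, $\nu$. Conjugation by $P_i$ exchanges $\rho^+$ and $\rho^-$, so
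\begin{align*}
S(\bar\rho)-S(\rho)&=\tfrac12\big(D(\rho^+\|\bar\rho)+D(\rho^-\|\bar\rho)\big)=\int g\,d\nu\ ,\\
D(\rho^-\|\rho^+)&=\tfrac12\big(D(\rho^-\|\rho^+)+D(\rho^+\|\rho^-)\big)=\int\phi\circ g\,d\nu\ .
\end{align*}
Jensen's inequality gives $D(P_i\rho P_i\|\rho)\ge\phi\big(S(\bar\rho)-S(\rho)\big)$.

\medskip\noindent
{\bf Step 2: Tensorisation.} Let $\rho^{(0)}=\rho$ and $\rho^{(i)}=\half(\rho^{(i-1)}+P_i\rho^{(i-1)}P_i)$. The channel $\rho\mapsto\rho^{(i-1)}$ commutes with conjugation by $P_i$. Data processing and Step 1 yield
$$D(P_i\rho P_i\|\rho)\ge D\big(P_i\rho^{(i-1)}P_i\,\big\|\,\rho^{(i-1)}\big)\ge\phi\big(S(\rho^{(i)})-S(\rho^{(i-1)})\big)\ .$$
By convexity, the sum over $i$ is at least $n\phi\big((S(\rho^{(n)})-S(\rho))/n\big)$. Now $\rho^{(n)}$ is the block-diagonal part of $\rho$ in the joint eigenbasis of $P_1,\dots,P_n$. It is therefore separable, and $S(\rho^{(n)})-S(\rho)=D(\rho\|\rho^{(n)})\ge\Ec(\rho)$.
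\end{proof}

\subsection{What the detectors remove}
The bound on the detectors is a quantum counterpart of Duncan's formula \cite{Dun70}, in the spirit of the entropy bounds for measurements in \cite{BG09}.

\begin{proposition}\label{prop:balance}
For any protocol, any invertible initial state and any $t>0$,
$$\lambda\,\phi\Big(\frac1{nt}\int_0^t\E\,\Ec(\rho_s)\,ds\Big)\ \le\ \frac{2\log2}t+\frac\gamma{2nt}\sum_{j=1}^m\int_0^t\E\Var_{j,s}\,ds\ .$$
\end{proposition}

\begin{proof}
The state stays invertible, so It\^o's formula applies to $S(\rho_s)$ and \eqref{eq:belavkin}. The Hamiltonian does not contribute to the drift, and the noise contributes $-\tr(\Nc(\rho)\log\rho)$.

Consider one detector and drop the indices. Work in an eigenbasis of $\rho$, with eigenvalues $\rho_a$. Put
$$\kappa_{ab}=\frac{\log\rho_a-\log\rho_b}{\rho_a-\rho_b}\ ,\qquad x_{ab}=L_{ab}\ ,\qquad y_{ab}=(L^*)_{ab}\ ,$$
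with $\kappa_{ab}=1/\rho_a$ if $\rho_a=\rho_b$. The first-order term is
$$\sum_{a,b}|x_{ab}|^2\rho_b\log\frac{\rho_b}{\rho_a}=\half\sum_{a,b}\kappa_{ab}(\rho_b-\rho_a)\big(|x_{ab}|^2\rho_b-|y_{ab}|^2\rho_a\big)\ .$$
The Hessian of $S$ in the direction $M$ is $-\sum\kappa_{ab}|M_{ab}|^2$, so the second-order term is $-\half\sum\kappa_{ab}|x_{ab}\rho_b+y_{ab}\rho_a|^2$. The two add up to
$$-\half\sum_{a,b}\kappa_{ab}\,\rho_a\rho_b\,|x_{ab}+y_{ab}|^2\ \ge\ -\half\tr\big(\rho(L+L^*)^2\big)=-\frac\gamma2\Var\ ,$$
because $\kappa_{ab}\rho_a\rho_b\le\sqrt{\rho_a\rho_b}\le\half(\rho_a+\rho_b)$.

By Lemma~\ref{lem:noise}, the drift of $S(\rho_s)$ is at least $n\lambda\phi(\Ec(\rho_s)/n)-\frac\gamma2\sum_j\Var_{j,s}$. Moreover $0\le S\le2n\log2$. Localise the martingale part, take expectations, remove the localisation by monotone convergence, and apply Jensen's inequality.
\end{proof}

\subsection{From entropy to fidelity}
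Proposition~\ref{prop:balance} only shows that a fraction of the entanglement is lost. But it holds for every initial state, so it can be applied again to the part of the state that has survived.

\begin{proof}[Proof of \eqref{eq:loss}]
Fix $n,k,m$. Let $f(t)\le1$ be the supremum of $F(t')$ over all times $t'\ge t$, all protocols and decoders, and all initial states $\sigma_0$, whether or not they come from an encoder. Since $F(t')$ is linear in $\sigma_0$, invertible initial states suffice.

Take such a process and $s\le t'$. Given the signal up to time $s$, the rest of the protocol is again a protocol. So $F(t')=\E\,\Lambda(\rho_s)$, where $\Lambda$ is a positive linear functional which depends on that signal and is at most $f(t'-s)$ on states. On separable states $\Lambda\le2^{-k}$. Indeed, completely positive maps on the memory preserve separability, and a product state has overlap at most $2^{-k}$ with $\Phi$.

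Let $\tau$ achieve the minimum in $\Ec(\rho_s)$, and let $r>0$. Restricting the integral in \eqref{eq:frenkel} to $[1,e^r]$ gives $\tr(\rho_s-e^r\tau)_+\le\Ec(\rho_s)/r$. Applying $\Lambda$ to the inequality $\rho_s\le(\rho_s-e^r\tau)_++e^r\tau$, we obtain
\begin{equation}\label{eq:split}
F(t')\ \le\ f(t'-s)\,\frac{\E\,\Ec(\rho_s)}r+e^r2^{-k}\ .
\end{equation}

Choose $Q(\Gamma)\log2<q<q'<R\log2$, and define $T>0$ by $\lambda\phi(q)=\Gamma/2+(2\log2)/T$. By Proposition~\ref{prop:balance}, the average of $\E\,\Ec(\rho_s)$ over $s\in[0,T]$ is at most $nq$. Average \eqref{eq:split} over these $s$, with $t'\ge t+T$ and $r=nq'$. This gives
$$f(t+T)\le\frac q{q'}\,f(t)+e^{-n(R\log2-q')}\ .$$
By iteration, $f(t)\le(q/q')^{\lfloor t/T\rfloor}+(1-q/q')^{-1}e^{-n(R\log2-q')}$, which is \eqref{eq:loss}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spike}]
Let $0<q'<R\log2$, and let $v_n$ be the average variance in the statement. Use \eqref{eq:split} with $f\le1$ and $r=nq'$ to bound $\E\,\Ec(\rho_s)$ from below. Proposition~\ref{prop:balance} gives
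$$\lambda\,\phi\Big(q'\big(F(t_n)-e^{-n(R\log2-q')}\big)_+\Big)\le\frac{2\log2}{t_n}+\frac{\alpha\gamma}2\,v_n\ .$$
Both sides are continuous in $\sigma_0$, by dominated convergence under $\Q$, so invertibility is not needed. Let $n\to\infty$, then $q'\uparrow R\log2$, and recall that $Q^{-1}(R)=2\lambda\phi(R\log2)$.
\end{proof}

\section{Adaptive detectors: below capacity}\label{sec:adaptive}

Under bit-flip noise, $\xb_t\in\F_2^n$ consists of independent two-state chains with jump rate $\lambda$. We take $m=\lfloor\alpha n\rfloor$ and work with the classical model \eqref{eq:obs}. We first pretend that the detectors may depend on all of $\xb_t$. Tracking is then a problem of sequential source coding over a Gaussian channel, as in \cite{TSM04}. We show afterwards that the syndrome is enough.

\subsection{Tracking with unrestricted detectors}

\begin{proposition}\label{prop:track}
Let $p'<\half$ satisfy $2\lambda J(p')<\Gamma$. For large $n$ there are functions $G_t:\F_2^n\to\{\pm1\}$ and a $\yb$-adapted estimate $\hat\xb_t$, updated $O(n)$ times per unit time, with the following property. If $\zb_t=\xb_t+\hat\xb_t$ and $d\yb^j_t=G_t(\zb_t)dt+\gamma^{-1/2}dB^j_t$, then for all $T$,
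$$\P\Big(\sup_{t\le T}|\zb_t|>p'n\Big)\le(1+T)e^{-cn}\ .$$
\end{proposition}

\begin{proof}
{\bf Step 1: A ladder of Hamming balls.} Choose $p<p'$ and $\kappa$ with $\lambda J(p)<\kappa<\Gamma/2$. Then choose $\theta>0$ with $h(p)+\kappa\theta<h(p')$, and let $\eta=(\kappa-\lambda J(p))\theta/2$. For $i\ge0$ define $a_i,b_i\in[p,\half]$ by
$$h(a_i)=\max\{\log2-i\eta,\ h(p)+\kappa\theta\}\ ,\qquad h(b_i)=h(a_i)-\kappa\theta\ .$$
The sequence $(a_i)$ is constant from some index $I$ on, and $a_I<p'$.

Under the noise alone, the mean fraction $b$ of nonzero bits solves $\dot b=\lambda(1-2b)$, so that $\frac d{dt}h(b)=\lambda J(b)$. If $b$ starts at $b_i\ge p$, then $h(b)\le h(a_i)-2\eta$ up to time $\theta$. Hence
\begin{equation}\label{eq:ladder}
b(0)\le b_i\quad\Longrightarrow\quad\sup_{t\le\theta}b(t)<a_{i+1}\ .
\end{equation}

Let $N$ be a large integer, independent of $n$. Let $\Bc_0=\F_2^N$, and for $i\ge1$ let $\Bc_i$ be the ball of radius $a_iN$ around $0$. By the type covering lemma \cite[Lemma 9.1]{CK11}, $\Bc_i$ can be covered by $e^{N(h(a_i)-h(b_i)+o(1))}$ balls of radius $b_iN$. Collect their centres, for $i\le I$, in a set $\Vc$ of size at most $e^{N(\kappa\theta+o(1))}$. Let $v(z)$ be a point of $\Vc$ nearest to $z$. Then $|z+v(z)|\le b_iN$ whenever $z\in\Bc_i$.

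\medskip\noindent
{\bf Step 2: The protocol.} Form $M=\lfloor n/N\rfloor$ groups of $N$ bits and ignore the remaining bits. The groups are served cyclically, in time slots of length $s=\theta/M$. Let $(\psi_v)_{v\in\Vc}$ be orthogonal $\pm1$-valued functions on a slot, for instance Walsh functions. Start from $\hat\xb_0=0$. While group $\beta$ is served, set $G_t(z)=\psi_{v(z^\beta)}(t)$, where $z^\beta$ is the restriction of $z$ to the group. At the end of the slot, add to $\hat\xb^\beta$ the $v\in\Vc$ that maximises
$$\frac1{ms}\sum_j\int_{\rm slot}\psi_v\,d\yb^j\ .$$

The group flips during its slot with probability $O(1/n)$. Given that it does not, these statistics are Gaussian, with mean $1$ for the correct $v$ and $0$ for the others. Their variance $1/(ms\gamma)$ tends to $1/(\Gamma\theta N)$ as $n\to\infty$. Comparing them with a level $1-\zeta$, we bound the limiting probability of a wrong choice by
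$$e^{-\zeta^2\Gamma\theta N/2}+|\Vc|\,e^{-(1-\zeta)^2\Gamma\theta N/2}\ .$$
For small fixed $\zeta>0$ this tends to $0$ as $N\to\infty$, since $\kappa<\Gamma/2$.

\medskip\noindent
{\bf Step 3: Conclusion.} A \emph{cycle} of a group runs from the start of one of its slots to the start of the next, and lasts a time $\theta$. Fix $\eps>0$. By Step 2, \eqref{eq:ladder} and the law of large numbers, we can fix $N$ so that the following holds for all large $n$ and all $i$. If $\zb^\beta\in\Bc_i$ at the start of a cycle, then with conditional probability at least $1-\eps$ it is constant during the slot and lies in $\Bc_{i+1}$ for the rest of the cycle. Likewise it stays in $\Bc_I$ until its first slot with probability at least $1-\eps$.

Looking back $I$ cycles, or back to time $0$, we see that any given cycle is spent in $\Bc_I$ with probability at least $1-(I+2)\eps$. Take $\eps$ small. Then a group leaves $\Bc_I$ during a given period $[l\theta,(l+1)\theta)$ with probability at most $(p'-a_I)/3$. The groups evolve independently, because their slots are disjoint. By Hoeffding's inequality, outside an event of probability $e^{-cn}$, the fraction of groups that do so is at most $2(p'-a_I)/3$. In that case $|\zb_t|\le a_In+\frac23(p'-a_I)n+N\le p'n$ throughout the period. Sum over the periods.
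\end{proof}

\subsection{Reduction to the syndrome}

\begin{proof}[Proof of the second item of Theorem~\ref{thm:main}]
As $R<Q(\Gamma)$, there is $p'<\half$ with $2\lambda J(p')<\Gamma$ and $h(p')<(1-R)\log2$. Let $\mathsf H$ be a uniformly random binary matrix with $n$ columns and $\lfloor(1-R)n\rfloor$ rows. Its rows, read as products of $Z$ operators, span a stabilizer code with $k\ge Rn$. Let $\dec(z)$ be a lightest element of $z+\ker\mathsf H$, chosen as a function of the syndrome $\mathsf Hz$.

Run the protocol of Proposition~\ref{prop:track} with $G_t(\dec(\xb_t+\hat\xb_t))$ in place of $G_t(\xb_t+\hat\xb_t)$. This depends only on the syndrome of $\xb_t$ and on the past signal, so the scheme is passive. Drive both protocols by the same $\xb$ and $B$, and let $\zb$ refer to the unrestricted one. The two agree as long as $\dec(\zb_t)=\zb_t$. During that time, $\hat\xb_t+\dec(\xb_t+\hat\xb_t)$ is a correct guess of $\xb_t$.

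For a fixed $z$ with $|z|\le p'n$, a union bound gives
$$\P(\dec(z)\ne z)\le e^{nh(p')}\,2^{-\lfloor(1-R)n\rfloor}\le e^{-cn}\ .$$
The process $\zb$ is independent of $\mathsf H$, and takes on average $O(n(1+T))$ values before time $T$. So the protocols agree on $[0,T]$ with probability at least $1-(1+T)e^{-cn}$, for a smaller $c$. Take $T=e^{cn/3}$ and fix a matrix $\mathsf H$ that does at least as well as the average.
\end{proof}

\section{Static detectors: proof of Theorem \ref{thm:static}}\label{sec:static}

\subsection{Informal discussion}
By Corollary~\ref{cor:spike}, most checks must flip faster than their own detector can follow. We therefore use checks of weight slightly larger than $\gamma/\lambda$, acting on blocks of that size. No single signal is legible, but the signals of a block together spell a codeword for the sequence of its errors. One error takes about $\log\gamma$ nats to describe, and one detector carries $\gamma/2$ nats per unit time. This is the source of the constant $2$.

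A block loses track of its errors only rarely. An outer code, with far fewer checks, repairs these accidents. Its checks are also too fast to be read directly, but they become legible once the errors in the blocks are known.

\subsection{The code}
Changing the unit of time replaces $(\lambda,\gamma)$ by $(1,\gamma/\lambda)$. Since $C>2$ is an open condition, we may assume $\lambda=1$. Fix $C'\in(2,C)$ and $\eps\in(0,\frac14)$ such that
\begin{equation}\label{eq:eps}
(1-2\eps)^2\,C'/2>1+\eps\ .
\end{equation}
Throughout the section $\gamma$ is large, $o(1)$ refers to $\gamma\to\infty$, and
$$\ell=\lceil\log\gamma\rceil\ ,\quad N=\lceil\gamma e^{\sqrt\ell}\rceil\ ,\quad r=2\ell^5\ ,\quad\mu=\lceil C'N\ell/\gamma\rceil\ ,\quad w=\lceil\gamma\rceil\ .$$
Note that $\log N=(1+o(1))\ell$, while $N/\gamma$ exceeds every power of $\ell$.

\begin{lemma}[Inner code]\label{lem:inner}
There are a stabilizer code $\Sc_0\subset V_N$ of dimension $r$ and checks $a_1,\dots,a_\mu$ spanning $\Sc_0$ such that:
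\begin{enumerate}[(i)]
\item $\Sc_0^\perp$ has no nonzero element of weight at most $\ell^4$;
\item $\frac1\mu\sum_j\chi_{a_j}(e)\le\eps$ for every $e\notin\Sc_0^\perp$;
\item $\Sc_0^\perp/\Sc_0$ has a symplectic basis $(\bar X_q,\bar Z_q)_{q\le N-r}$ represented by operators of weight at most $r+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:inner}.
\end{proof}

The outer code comes from two published results. By \cite[Chapter 2]{Gal63}, there are parity-check matrices of arbitrarily large length $l$, with columns of weight $3$ and rows of weight $w$, whose codes have distance $d\ge c_wl$ for some $c_w>0$. Keep a maximal independent set of $l'\le3l/w$ rows. The hypergraph product \cite{TZ14} of this full-rank matrix with itself is a stabilizer code on $n_0=l^2+l'^2$ qubits, with distance $d$. It has $2ll'\le6n_0/\gamma$ generators, of weight at most $w+3$, and at most $2w$ of them act on a given qubit.

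Our memory has $n=n_0N$ qubits, divided into $n_0$ \emph{blocks} of size $N$. We monitor two kinds of checks.
\begin{itemize}
\item \emph{Inner checks:} the operators $a_1,\dots,a_\mu$ on each block.
\item \emph{Outer checks:} for each $q\le N-r$ and each generator of the outer code, the operator obtained by replacing $X,Z$ on qubit $\beta$ with $\bar X_q,\bar Z_q$ on block $\beta$.
\end{itemize}
These checks commute, and span a code $\Sc$. The family is LDPC. An outer check has weight at most $(w+3)(r+1)\le3\gamma\ell^5$, and the number of checks is
$$m\le n_0\mu+6n_0N/\gamma\le C\,\frac{\log\gamma}\gamma\,n\ .$$
Modulo the inner checks, $\Sc$ consists of $N-r$ copies of the outer code. Hence
\begin{equation}\label{eq:distance}
\text{every element of $\Sc^\perp$ supported on fewer than $d$ blocks belongs to $\Sc$.}
\end{equation}

\subsection{Two replicas}
We do not construct a decoder. We use instead the Nishimori identity \cite{Nis01}: a sample from the posterior has the same joint law with the signal as the truth has.

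Extend $\xb$ and the increments of $\yb$ to all real times, using two-sided Poisson clocks and Brownian motions, with $\xb_0=0$. Fix the read-out time $t$, and let $\Gc$ be generated by $(\yb_s)_{0\le s\le t}$ and the syndrome of $\xb_t$. Using fresh randomness, sample $(\xb'_s)_{0\le s\le t}$ from the conditional law of $(\xb_s)_{0\le s\le t}$ given $\Gc$. Outside $[0,t]$, let $\xb'$ have the same flips as $\xb$. The two paths have the same syndrome outside $(0,t)$, so $(\xb',\yb)$ and $(\xb,\yb)$ have the same law on the whole line.

Put $u_s=\xb_s+\xb'_s$. Then $u_s=0$ for $s\le0$, and $u_s=u_t\in\Sc^\perp$ for $s\ge t$. Since $\xb'_t$ is a randomised guess based on $\Gc$,
\begin{equation}\label{eq:replica}
F(t)\ge\P(u_t\in\Sc)\ .
\end{equation}

\subsection{Regular sites}
Time is divided at three scales.
\begin{itemize}
\item \emph{Cell} $b\in\Z$ is the interval $[b\tau,(b+1)\tau)$, where $\tau=1/(N\ell)$.
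\item A \emph{window} consists of $\ell^3$ cells and lasts $\ell^2/N$. A block flips on average $\ell^2$ times per window.
\item \emph{Epoch} $i\in\Z$ is the interval $[i\ell^2,(i+1)\ell^2)$ and consists of $N$ windows. A qubit flips on average $\ell^2$ times per epoch.
\end{itemize}
Fix a block $\beta$, with error $\xb^\beta$ and inner signals $\yb^1,\dots,\yb^\mu$. The \emph{score} of $e\in V_N$ on cell $b$ is
$$\score_b(e):=\frac1{\mu\tau}\sum_{j=1}^\mu\chi_{a_j}(e)\big(\yb^j_{(b+1)\tau}-\yb^j_{b\tau}\big)\ .$$
A sequence $z=(z_b)$ in $V_N$ is \emph{plausible} on a window if, summing over the cells of that window,
$$\sum_b|z_{b+1}+z_b|\le(1+\eps)\ell^2\qquad\text{and}\qquad\sum_b\score_b(z_b)\ge(1-\eps)\ell^3\ .$$
It \emph{meets} $\xb$ at cell $b$ if $z_b+\xb^\beta_{b\tau}\in\Sc_0^\perp$.

A \emph{site} is a pair $(\beta,i)$ or $(a,i)$, where $\beta$ is a block, $a$ an outer check and $i$ an epoch. The site $(\beta,i)$ is \emph{regular} for $(\xb,\yb)$ if the following holds inside the union of the epochs $i-1$ and $i$.
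\begin{enumerate}[(R1)]
\item Each qubit of $\beta$ flips at most $2\ell^2$ times per epoch. In each window, the block flips at most $(1+\eps)\ell^2$ times and $(\xb^\beta_{b\tau})_b$ is plausible.
\item A sequence that is plausible on each of $\ell^3$ consecutive windows meets $\xb$ in one of them.
\item A sequence $z$ that is plausible on each of $\ell$ consecutive windows meets $\xb$ in one of them, provided that $z_b+\xb^\beta_{b\tau}$ is within distance $4\ell^2$ of $\Sc_0^\perp$ at their first cell $b$.
\end{enumerate}
For an outer check $a$ with signal $\yb^a$, and an interval $I$, let $M^a(I)=\int_I\chi_a(\xb_s)\,d\yb^a_s$. The site $(a,i)$ is \emph{regular} for $(\xb,\yb)$ if
\begin{enumerate}[(R1)]\setcounter{enumi}{3}
\item $M^a(\text{epoch }i)\ge\ell^2/2$, and $|M^a(I)|\le\ell^3/\sqrt{N\gamma}$ for every subinterval $I$ of epoch $i$ of length at most $\ell^4/N$.
\end{enumerate}

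\begin{lemma}\label{lem:regular}
Each site is irregular with probability at most $e^{-c\ell^2}$, where $c>0$ does not depend on $\gamma$ or $n$. These events are independent for sites whose epochs have the same parity.
\end{lemma}

\begin{proof}
{\bf Step 1: Independence.} For each detector, with check $a$, write its signal as $\chi_a(\xb_s)\big(ds+\gamma^{-1/2}d\tilde B_s\big)$. The processes $\tilde B$ are independent Brownian motions, independent of $\xb$. Condition (R4) involves only the increments of one $\tilde B$ during epoch $i$. In (R1)--(R3), translate all sequences by the value of $\xb^\beta$ at the start of epoch $i-1$. The conditions then involve only the flips of block $\beta$, and the increments of its inner $\tilde B$'s, during the epochs $i-1$ and $i$. Independence follows.

\medskip\noindent
{\bf Step 2: Conditions (R1) and (R4).} The bounds on the numbers of flips fail with probability $O(N)e^{-c\ell^2}$, by Poisson tail estimates. Condition on a path $\xb$ that satisfies them. For any fixed sequence $z$, the scores $\score_b(z_b)$ are independent Gaussian variables, with means in $[-1,1]$ and variance
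$$\frac1{\mu\gamma\tau}\le\frac1{C'}\ .$$
On a cell where the block does not flip, the mean is $1$ if $z$ meets $\xb$ there, and at most $\eps$ otherwise, by Lemma~\ref{lem:inner}(ii). At most $2\ell^2$ cells of a window contain a flip. So the total score of the true sequence on a window has mean at least $\ell^3-4\ell^2$. It falls below $(1-\eps)\ell^3$ with probability at most $e^{-c\ell^3}$.

Next, $M^a(I)$ is the length of $I$ plus $\gamma^{-1/2}$ times a Brownian increment, and $\ell^4/N\le\half\ell^3/\sqrt{N\gamma}$. The second part of (R4) can thus fail only if the Brownian motion moves by $\frac\ell2\sqrt{\ell^4/N}$ within a time $\ell^4/N$. By the reflection principle, this has probability $O(N)e^{-c\ell^2}$. The first part fails with probability at most $e^{-\gamma\ell^2/8}$.

\medskip\noindent
{\bf Step 3: Conditions (R2) and (R3).} Keep the conditioning of Step 2. Fix a run of consecutive windows, and let $L$ be its number of cells. Thus $L=\ell^6$ for (R2) and $L=\ell^4$ for (R3). Scores and meetings depend only on the increments of $z$ and on its initial class modulo $\Sc_0^\perp$. We count these data.

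There are $2^r=e^{O(\ell^5)}$ initial classes in (R2), and at most $(3N+1)^{4\ell^2}=e^{O(\ell^3)}$ in (R3). In both cases this is $e^{o(L)}$. On a window, the increments of a plausible sequence are specified by at most $(1+\eps)\ell^2$ triples (cell, qubit, Pauli matrix). This leaves at most
$$(3N\ell^3+1)^{(1+\eps)\ell^2}=e^{(1+\eps+o(1))\ell^3}$$
choices per window. Altogether there are at most $e^{(1+\eps+o(1))L}$ candidates.

A candidate that never meets $\xb$ in the run has total score of mean at most $(\eps+o(1))L$ and variance at most $L/C'$. That score reaches $(1-\eps)L$ with probability at most
$$\exp\Big(-\big(1-2\eps-o(1)\big)^2\,\frac{C'}2\,L\Big)\ .$$
By \eqref{eq:eps}, the sum over all candidates is at most $e^{-cL}$. There are at most $2N$ runs of each length. Finally, the factors $O(N)=e^{O(\ell)}$ are absorbed by decreasing $c$.
\end{proof}

\subsection{The replicas stay together}
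Call a site \emph{good} if it is regular for both $(\xb,\yb)$ and $(\xb',\yb)$, and \emph{bad} otherwise. A \emph{meeting time} of block $\beta$ is a time $s\in\tau\Z$ at which $u^\beta_s\in\Sc_0^\perp$. All grid times $s\le0$ and $s\ge t$ are meeting times. Let $U^\beta_i$ be the value of $u^\beta$ at its last meeting time $s\le i\ell^2$, and let $U_i=(U_i^\beta)_\beta\in V_n$. Then
\begin{equation}\label{eq:boundary}
U_i=0\quad\text{for }i\le0\ ,\qquad U_i=u_t\quad\text{for }i\ge i_t:=\lceil t/\ell^2\rceil\ .
\end{equation}

\begin{lemma}\label{lem:good}
\begin{enumerate}[(i)]
\item If $(\beta,i)$ is good, then $U^\beta_{i+1}=U^\beta_i$.
\item For an outer check $a$, let $\Ac(a,i)$ consist of the site $(a,i)$ and the sites $(\beta,i)$ such that $a$ acts on $\beta$. If all of them are good, then $\langle a,U_i\rangle=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We work inside the epochs $i-1$ and $i$. By (R1) for $\xb'$, the sequence $z_b=\xb'^{\,\beta}_{b\tau}$ is plausible on every window. By (R2) for $\xb$, one of the first $\ell^3$ windows contains a meeting time. If a window contains a meeting time, then by (R1) for both paths, $u^\beta$ is within distance $4\ell^2$ of $\Sc_0^\perp$ at the end of that window. By (R3), one of the next $\ell$ windows contains a meeting time, as long as they lie in the two epochs.

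By induction, after the first meeting time, any $\ell$ consecutive windows contain a meeting time. Two successive meeting times in $[(i-1)\ell^2,(i+1)\ell^2]$ are therefore separated by at most $4\ell^2(\ell+1)\le\ell^4$ flips. The corresponding values of $u^\beta$ differ by an element of $\Sc_0^\perp$, which is zero by Lemma~\ref{lem:inner}(i). So $u^\beta$ equals $U_i^\beta$ at all these meeting times, and (i) follows.

\medskip

(ii) Suppose that $\chi_a(U_i)=-1$. By (R1), the flips of $\xb$ and $\xb'$ on the support of $a$ cut epoch $i$ into at most $12\gamma\ell^7+1$ open intervals. On each of them, the restriction of $u$ to that support is constant. An interval longer than $\ell^4/N$ contains $\ell$ full windows, hence a meeting time of every block on which $a$ acts. By the proof of (i), $u$ agrees there with $U_i$ on the support of $a$, so $\chi_a(u)=-1$.

Let $M'^a$ be defined like $M^a$, with $\xb'$ in place of $\xb$. On each long interval, $M^a+M'^a$ vanishes. On each of the others it is at most $2\ell^3/\sqrt{N\gamma}$, by (R4). Summing, and using the first part of (R4) for both paths,
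$$\ell^2\le(12\gamma\ell^7+1)\,\frac{2\ell^3}{\sqrt{N\gamma}}=O\big(\ell^{10}e^{-\sqrt\ell/2}\big)\ .$$
This is false for large $\gamma$.
\end{proof}

\subsection{Conclusion}
We finish with a cluster argument of the kind used in \cite{KP13,Got14}. Join two sites when both belong to $\Ac(a,i)\cup\Ac(a,i+1)$ for some $a$ and $i$. A block is touched by at most $2wN$ outer checks, and $|\Ac(a,i)|\le w+4$. So this graph has degree at most $\gamma^4$. A \emph{cluster} is a connected component of the set of bad sites.

\medskip\noindent
{\bf Step 1: Small clusters are harmless.} Let $\xi_{\beta,i}=U^\beta_{i+1}+U^\beta_i$, seen as an element of $V_n$ supported on block $\beta$. By Lemma~\ref{lem:good}(i) and \eqref{eq:boundary}, it vanishes unless $(\beta,i)$ is bad and $0\le i<i_t$. Hence
$$u_t=\sum_\Kc\xi_\Kc\ ,\qquad\text{where}\quad\xi_\Kc:=\sum_{(\beta,i)\in\Kc}\xi_{\beta,i}$$
and $\Kc$ runs over the clusters that contain a site $(\beta,i)$ with $0\le i<i_t$.

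We claim that $\xi_\Kc\in\Sc^\perp$ for each finite cluster $\Kc$. It commutes with the inner checks by construction. Let $a$ be an outer check, and let $[i_1,i_2]$ be a maximal interval of epochs $i$ such that $\Ac(a,i)$ intersects $\Kc$. For these epochs, all bad sites of $\Ac(a,i)$ belong to $\Kc$. So they contribute to $\langle a,\xi_\Kc\rangle$ the amount
$$\sum_{i=i_1}^{i_2}\langle a,U_{i+1}+U_i\rangle=\langle a,U_{i_2+1}\rangle+\langle a,U_{i_1}\rangle\ .$$
By maximality, $\Ac(a,i_2+1)$ and $\Ac(a,i_1-1)$ contain no bad site. Lemma~\ref{lem:good} gives $\langle a,U_{i_2+1}\rangle=0$ and $\langle a,U_{i_1}\rangle=\langle a,U_{i_1-1}\rangle=0$. This proves the claim. By \eqref{eq:distance}, $\xi_\Kc\in\Sc$ as soon as $|\Kc|<d$.

\medskip\noindent
{\bf Step 2: Large clusters are unlikely.} If $u_t\notin\Sc$, there is thus a connected set of $d$ bad sites which contains one of the $n_0i_t$ sites $(\beta,i)$, $0\le i<i_t$. A given site belongs to at most $(e\gamma^4)^d$ connected sets of size $d$. Among $d$ bad sites, at least $d/4$ are irregular for the same replica and have epochs of the same parity. Lemma~\ref{lem:regular} applies to either replica. Summing over the replica and over this subset, and using \eqref{eq:replica},
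$$1-F(t)\le n_0\,i_t\,(e\gamma^4)^d\cdot2\cdot2^d\,e^{-c\ell^2d/4}\le2n_0(1+t)\,e^{-d}$$
for $\gamma$ large, uniformly in $n$. For fixed $\gamma$, the distance $d$ is at least a constant times $\sqrt n$. Discarding finitely many codes of the family, we obtain the second item of Theorem~\ref{thm:static}. \qed

\appendix

\section{The flow of the linear equation}\label{app:flow}
Let $T_0$ be the identity and
$$dT_t=\Big(-iH_t-\frac\gamma8\sum_jA_{j,t}^*A_{j,t}-\frac{n\lambda}2\Big)T_t\,dt+\frac\gamma2\sum_jA_{j,t}T_t\,d\yb^j_t\ .$$
As the fundamental solution of a linear equation with locally bounded coefficients, $T_t$ is invertible. By It\^o's formula, the solution of \eqref{eq:zakai} is $\sigma_t=T_t\,\tilde\sigma_t\,T_t^*$, where
$$\frac{d\tilde\sigma_t}{dt}=\sum_{i,P}\lambda_P\,(T_t^{-1}P_iT_t)\,\tilde\sigma_t\,(T_t^{-1}P_iT_t)^*\ ,\qquad\tilde\sigma_0=\sigma_0\ .$$
Picard iteration writes $\sigma_0\mapsto\tilde\sigma_t$ as the identity plus a series of completely positive maps on the memory. So the flow is completely positive, and $\sigma_t\ge T_t\sigma_0T_t^*$ is invertible if $\sigma_0$ is.

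\section{The inner code. Proof of Lemma \ref{lem:inner}}\label{app:inner}

(i) This is the Gilbert--Varshamov argument. Choose $\Sc_0$ uniformly among the stabilizer codes of dimension $r$. The symplectic group acts transitively on nonzero vectors, so each $e\ne0$ lies in $\Sc_0^\perp$ with probability $(2^{2N-r}-1)/(2^{2N}-1)\le2^{-r}$. The number of vectors of weight at most $\ell^4$ is at most $(3N+1)^{\ell^4}=e^{(1+o(1))\ell^5}<2^r$.

\medskip

(ii) Choose $a_1,\dots,a_\mu$ independently and uniformly in $\Sc_0$. For $e\notin\Sc_0^\perp$, the $\chi_{a_j}(e)$ are independent fair signs, and they depend only on the syndrome of $e$. By Hoeffding's inequality, (ii) fails with probability at most $2^re^{-\mu\eps^2/2}$. This is less than $1$, since $\mu\ge e^{\sqrt\ell}$. Property (ii) forces the $a_j$ to span $\Sc_0$.

\medskip

(iii) This is the standard form of a stabilizer code \cite[Chapter 4]{Got97}; here is a direct argument. Take a maximal family $p_1,\dots,p_s$ of one-qubit Pauli operators that act on distinct qubits and are linearly independent modulo $\Sc_0^\perp$. Then $s\le r$. By maximality, each one-qubit Pauli operator on any other qubit lies in $\Sc_0^\perp+\operatorname{span}(p_i)$.

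If $s<r$, some nonzero $a\in\Sc_0$ commutes with all the $p_i$, and hence with all Pauli operators on the other qubits. Then $a$ is a sum of some of the $p_i$, which contradicts their independence. So $s=r$.

For each of the $N-r$ remaining qubits $q$, add to $X_q$ and to $Z_q$ the combinations of the $p_i$ that bring them into $\Sc_0^\perp$. The resulting operators $\bar X_q,\bar Z_q$ have weight at most $r+1$ and the same commutation relations as $X_q,Z_q$. Since $\Sc_0^\perp/\Sc_0$ has dimension $2(N-r)$, they form a symplectic basis of it. \qed

\begin{thebibliography}{BCNP22}

\bibitem[ABIN96]{ABIN96} D.~Aharonov, M.~Ben-Or, R.~Impagliazzo and N.~Nisan. Limitations of noisy reversible computation. arXiv:quant-ph/9611028, 1996.

\bibitem[ADL02]{ADL02} C.~Ahn, A.~C. Doherty and A.~J. Landahl. Continuous quantum error correction via quantum feedback control. \emph{Phys. Rev. A}, 65:042301, 2002.

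\bibitem[AKW20]{AKW20} J.~Atalaya, A.~N. Korotkov and K.~B. Whaley. Error-correcting Bacon--Shor code with continuous measurement of noncommuting operators. \emph{Phys. Rev. A}, 102:022415, 2020.

\bibitem[BBC$^+$21]{BBC21} T.~Benoist, C.~Bernardin, R.~Chetrite, R.~Chhaibi, J.~Najnudel and C.~Pellegrini. Emergence of jumps in quantum trajectories via homogenization. \emph{Comm. Math. Phys.}, 387:1821--1867, 2021.

\bibitem[BCC$^+$23]{BCC23} C.~Bernardin, R.~Chetrite, R.~Chhaibi, J.~Najnudel and C.~Pellegrini. Spiking and collapsing in large noise limits of SDEs. \emph{Ann. Appl. Probab.}, 33:417--446, 2023.

\bibitem[BCNP22]{BCNP22} C.~Bernardin, R.~Chhaibi, J.~Najnudel and C.~Pellegrini. To spike or not to spike: the whims of the Wonham filter in the strong noise regime. arXiv:2211.02032, 2022.

\bibitem[BG09]{BG09} A.~Barchielli and M.~Gregoratti. \emph{Quantum Trajectories and Measurements in Continuous Time: The Diffusive Case}. Springer, 2009.

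\bibitem[BGH13]{BGH13} M.~Ben-Or, D.~Gottesman and A.~Hassidim. Quantum refrigerator. arXiv:1301.1995, 2013.

\bibitem[BM26]{BM26} S.~Beigi and H.~Mehrabi. From qubit tensorization to Gaussian optimizers in bosonic systems. arXiv:2610.28902, 2026.

\bibitem[CK11]{CK11} I.~Csisz\'ar and J.~K\"orner. \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}. Second edition, Cambridge University Press, 2011.

\bibitem[DKLP02]{DKLP02} E.~Dennis, A.~Kitaev, A.~Landahl and J.~Preskill. Topological quantum memory. \emph{J. Math. Phys.}, 43:4452--4505, 2002.

\bibitem[Dun70]{Dun70} T.~E. Duncan. On the calculation of mutual information. \emph{SIAM J. Appl. Math.}, 19:215--220, 1970.

\bibitem[Fre23]{Fre23} P.~E. Frenkel. Integral formula for quantum relative entropy implies data processing inequality. \emph{Quantum}, 7:1102, 2023.

\bibitem[Gal63]{Gal63} R.~G. Gallager. \emph{Low-Density Parity-Check Codes}. MIT Press, 1963.

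\bibitem[Gol00]{Gol00} G.~K. Golubev. On filtering for a hidden Markov chain under square performance criterion. \emph{Problemy Peredachi Informatsii}, 36(3):22--28, 2000.

\bibitem[Got97]{Got97} D.~Gottesman. \emph{Stabilizer Codes and Quantum Error Correction}. PhD thesis, Caltech, 1997.

\bibitem[Got14]{Got14} D.~Gottesman. Fault-tolerant quantum computation with constant overhead. \emph{Quantum Inf. Comput.}, 14:1338--1372, 2014.

\bibitem[HT24]{HT24} C.~Hirche and M.~Tomamichel. Quantum R\'enyi and $f$-divergences from integral representations. \emph{Comm. Math. Phys.}, 405:208, 2024. arXiv:2306.12343.

\bibitem[KP13]{KP13} A.~A. Kovalev and L.~P. Pryadko. Fault tolerance of quantum low-density parity check codes with sublinear distance scaling. \emph{Phys. Rev. A}, 87:020304, 2013.

\bibitem[KZ96]{KZ96} R.~Khasminskii and O.~Zeitouni. Asymptotic filtering for finite state Markov chains. \emph{Stochastic Process. Appl.}, 63:1--10, 1996.

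\bibitem[Mab09]{Mab09} H.~Mabuchi. Continuous quantum error correction as classical hybrid control. \emph{New J. Phys.}, 11:105044, 2009.

\bibitem[MRW15]{MRW15} A.~M\"uller-Hermes, D.~Reeb and M.~M. Wolf. Quantum subdivision capacities and continuous-time quantum coding. \emph{IEEE Trans. Inform. Theory}, 61:565--581, 2015.

\bibitem[MYS$^+$20]{MYS20} R.~Mohseninia, J.~Yang, I.~Siddiqi, A.~N. Jordan and J.~Dressel. Always-on quantum error tracking with continuous parity measurements. \emph{Quantum}, 4:358, 2020.

\bibitem[Nis01]{Nis01} H.~Nishimori. \emph{Statistical Physics of Spin Glasses and Information Processing}. Oxford University Press, 2001.

\bibitem[Ore13]{Ore13} O.~Oreshkov. Continuous-time quantum error correction. In D.~A. Lidar and T.~A. Brun, editors, \emph{Quantum Error Correction}. Cambridge University Press, 2013.

\bibitem[PS19]{PS19} Y.~Polyanskiy and A.~Samorodnitsky. Improved log-Sobolev inequalities, hypercontractivity and uncertainty principle on the hypercube. \emph{J. Funct. Anal.}, 277:108280, 2019.

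\bibitem[PZ98]{PZ98} J.~P. Paz and W.~H. Zurek. Continuous error correction. \emph{Proc. R. Soc. Lond. A}, 454:355--364, 1998.

\bibitem[SLL$^+$23]{SLL23} O.~Shtanko, Y.-J. Liu, S.~Lieu, A.~V. Gorshkov and V.~V. Albert. Bounds on autonomous quantum error correction. arXiv:2308.16233, 2023.

\bibitem[Tan26]{Tan26} K.~Tanabe. Thermodynamic limits of information storage under persistent noise. arXiv:2611.35518, 2026.

\bibitem[TBB15]{TBB15} A.~Tilloy, M.~Bauer and D.~Bernard. Spikes in quantum trajectories. \emph{Phys. Rev. A}, 92:052111, 2015.

\bibitem[TSM04]{TSM04} S.~Tatikonda, A.~Sahai and S.~Mitter. Stochastic linear control over a communication channel. \emph{IEEE Trans. Automat. Control}, 49:1549--1561, 2004.

\bibitem[TZ14]{TZ14} J.-P. Tillich and G.~Z\'emor. Quantum LDPC codes with positive rate and minimum distance proportional to the square root of the blocklength. \emph{IEEE Trans. Inform. Theory}, 60:1193--1202, 2014.

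\bibitem[vHM05]{vHM05} R.~van Handel and H.~Mabuchi. Optimal error tracking via quantum coding and continuous syndrome measurement. arXiv:quant-ph/0511221, 2005.

\bibitem[Wil26]{Wil26} M.~M. Wilde. Static classical-quantum-entanglement trade-offs: an entropic converse and single-letter characterizations. arXiv:2609.23298, 2026.

\bibitem[Won64]{Won64} W.~M. Wonham. Some applications of stochastic differential equations to optimal nonlinear filtering. \emph{J. SIAM Control Ser. A}, 2:347--369, 1964.

\bibitem[WZ73]{WZ73} A.~D. Wyner and J.~Ziv. A theorem on the entropy of certain binary sequences and applications, I. \emph{IEEE Trans. Inform. Theory}, 19:769--772, 1973.

\end{thebibliography}

\end{document}
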